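\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sk}{S_{\kappa}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}

\begin{document}

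\title{Sticky ideals via block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jelisiejew and Ma\'ndziuk proved that a homogeneous ideal $K$ in a Cox ring
$S$ is not a limit of saturated ideals if $\Ext^1_S(J/K,S/J)_{\bz}=0$ for some
$K\subsetneq J\subseteq K^{\sat}$. We give a short proof of their theorem,
including the smoothness statement behind it, over any Noetherian base ring.
Obstruction theories are replaced by one product of $2\times2$ block matrices,
and multigraded regularity by the pigeonhole principle. The same computation
proves their second criterion.
\end{abstract}
\maketitle

\section{Introduction}

Two ideals may share their Hilbert function and their saturation, while only
one of them is a limit of saturated ideals. In the bigraded coordinate ring of
$\mathbb{P}^1\times\mathbb{P}^1$ take
\begin{equation}\label{eq:two}
  K_1=(x_1^2,\ x_1y_0,\ x_1y_1,\ y_0y_1),\qquad
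  K_2=(x_0x_1,\ x_1y_0,\ x_1y_1,\ y_0y_1).
\end{equation}
Both have the Hilbert function of two general points and both saturate to
$J=(x_1,y_0y_1)$. The first is the limit at $t=0$ of the saturated ideals
$(x_1,y_1)\cap(x_1-tx_0,y_0)$. The second is no such limit, because each
deformation of $K_2$ is contained in a deformation of $J$. In the language of
Jelisiejew and Ma\'ndziuk~\cite{JM}, the ideal $K_1$ is \emph{saturable},
whereas $J$ \emph{sticks with} $K_2$. Their main theorem detects sticking by
the vanishing of one $\Ext$ group. The purpose of this note is to prove that
theorem by linear algebra.

\subsection{Results}
Let $S$ be a multigraded polynomial ring over a Noetherian ring $\kk$, let
$\kappa$ be a field over $\kk$, and let $K\subseteq J\subseteq\Sk$ be
homogeneous ideals whose quotients have finite Hilbert functions. Forgetting
the larger ideal of a pair gives a morphism of multigraded Hilbert schemes
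\[
  \pr\colon\Hilb_{K\subseteq J}\to\Hilb_K,
\]
see \S\ref{ssec:conv}. The precise form of the assertion that $J$ sticks with
$K$ is that $\pr$ is smooth at $[K\subseteq J]$. By the \emph{toric case} we
mean that $S$ is the Cox ring of a smooth projective toric variety, with its
usual grading and irrelevant ideal. This is the setting of \cite[\S3]{JM}.

\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Theorems 1.2 and 3.1]{JM}}]
\label{intro:main}
Assume that $\Ext^1_{\Sk}(J/K,\Sk/J)_{\bz}=0$. Then $\pr$ is smooth at
$[K\subseteq J]$. In the toric case, if moreover
$K\subsetneq J\subseteq K^{\sat}$, then $K$ is not saturable.
\end{theorem}

Here is the idea. Given an infinitesimal deformation $R$ of $\Sk/K$, we lift
$J/K$ to a direct summand $N$ of $R$ by lifting bases, with no regard to
multiplication. The failure of $N$ to be an ideal is the lower left block of
the multiplication matrices. This block defines an extension of $J/K$ by
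$\Sk/J$, and the graph of a splitting is the ideal we want. A graph has the
same complement as $N$, so there is no flatness to verify.

The same graphs prove the second criterion of \cite{JM}, which assumes
smoothness of $\Hilb_J$ (Theorem~\ref{thm:second}). We also recover the
refinement of both criteria for $J=K^{\sat}$, where $\pr$ is locally an open
immersion (Theorem~\ref{thm:open}). For Theorem~\ref{intro:main} itself only
Lemmas~\ref{lem:graph} and~\ref{lem:ray} are needed. No result of \cite{JM} is
used.

\subsection{Previous work}
All three theorems are due to Jelisiejew and Ma\'ndziuk; only the proofs
differ. Their proof of Theorem~\ref{intro:main} starts from the obstruction
theories of $\Hilb_K$ and $\Hilb_J$ and builds one for the flag scheme
\cite[Theorem~A.2]{JM}. It compares tangent and obstruction spaces in a diagram
of long exact sequences \cite[\S2.3]{JM}, treats the tangent directions of
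$\Spec\kk$ separately \cite[Lemma~A.4]{JM}, and applies the main theorem of
obstruction calculus. Nonsaturability is then deduced using multigraded
regularity \cite[Lemma~2.6]{JM}. None of these steps appears below.

Related smoothness statements have been obtained from relative obstruction
theories. Kleppe \cite[Proposition~4]{Kleppe} gives one, in the framework of
algebra cohomology, for graded algebras over a field that are Artinian or of
positive depth. For flags of sheaves one can use Grothendieck's obstruction
theory of the relative Quot scheme \cite[Lemma~2.2.6]{HL}, as Ramkumar does in
\cite[Lemma~2.14]{Ramkumar}. There one constructs the lift as a module and
must then prove it flat. The extension in Lemma~\ref{lem:graph} plays the role
of Grothendieck's obstruction class, but we read it off a matrix.

The matrix computation is not new. Its closest source is Crawley-Boevey and
Schr\"oer \cite[Lemma~6.1]{CBS}, who, following Gerstenhaber, use it to
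triangularize deformations of finite-dimensional modules over a power series
ring. Our observation is that it works for graded quotients over any small
extension of Artinian rings, and that in this form it yields both criteria of
\cite{JM} directly. That torsion can be tested along an ample class is also
well known, compare \cite[\S2.2]{BB}; Lemma~\ref{lem:ray} gives an elementary
proof. The use of generic freeness in Proposition~\ref{prop:openness} follows
\cite[\S2.2]{JM}.

\section{General results on graded ideals}

\subsection{Conventions}\label{ssec:conv}
Throughout, $\kk$ is a Noetherian ring and $S=\kk[x_1,\ldots,x_n]$ is graded by
assigning to each variable a degree in a finitely generated abelian group. For
a $\kk$-algebra $A$ put $S_A=S\otimes_{\kk}A$. The letter $\kappa$ denotes a
$\kk$-algebra which is a field.

A homogeneous ideal $I\subseteq S_A$ is \emph{admissible} with Hilbert function
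$H$ if each $(S_A/I)_{\ba}$ is locally free of finite rank $H(\ba)$. Such
ideals are the $A$-points of a quasi-projective $\kk$-scheme
\cite[Theorem~1.1]{HS}. For an admissible $K\subseteq\Sk$, we write $\Hilb_K$
for this scheme with $H$ the Hilbert function of $\Sk/K$. For admissible
$K\subseteq J$, the nested pairs form a closed subscheme
$\Hilb_{K\subseteq J}\subseteq\Hilb_K\times_{\kk}\Hilb_J$, and $\pr$ is its
first projection.

Fix a homogeneous ideal $\Irr\subseteq S$. A module is \emph{torsion} if each
of its elements is killed by a power of $\Irr$. We put
$I^{\sat}=\bigcup_e(I:\Irr^e)$ and call $I$ \emph{saturated} if $I=I^{\sat}$.
The ideal $K$ is \emph{saturable} if $[K]$ lies in the closure of the set of
saturated ideals in $\Hilb_K$.

Saturation commutes with field extensions, as do $\Hom$ and $\Ext$ of finitely
generated modules. In proving the theorems we therefore assume that $\kappa$
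is the residue field of the point $[K\subseteq J]$.

A \emph{small extension} is a surjection $B\to A=B/(\eps)$, where $(B,\mm)$ is
an Artinian local ring, $0\neq\eps\in\mm$ and $\eps\mm=0$. We use the
infinitesimal characterization of smoothness \cite[Tag 02HX]{Stacks}: a finite
type morphism $X\to Y$ of Noetherian schemes is smooth at $x$ if and only if,
for each small extension with residue field $\kappa(x)$, each $A$-point of $X$
centred at $x$, and each $B$-point of $Y$ extending its image, some $B$-point
of $X$ induces both.

\subsection{Ideals as graphs}\label{ssec:graphs}
Let $B\to B/(\eps)$ be a small extension of $\kk$-algebras with residue field
$\kappa$. A bar denotes reduction modulo $\mm$. Let $R$ be a graded quotient of
$S_B$ with a decomposition into graded $B$-submodules
\[
  R=N\oplus Q,\qquad\text{where $Q$ is free and $N+\eps R$ is an ideal.}
\]
Then $\bar N$ is an ideal of $\bar R$, so $\bar N$ and $\bar Q=\bar R/\bar N$
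are graded $\Sk$-modules. As $Q$ is free, multiplication by $\eps$ identifies
$\bar Q$ with $\eps Q$. As $N+\eps R=N\oplus\eps Q$ is an ideal, an element
$s\in S_B$ acts on $N\oplus Q$ by a matrix
\begin{equation}\label{eq:matrix}
  \begin{pmatrix}\alpha_s&\beta_s\\ \eps\gamma_s&\delta_s\end{pmatrix}
\end{equation}
with a unique $\kappa$-linear map $\gamma_s\colon\bar N\to\bar Q$. This map is
$B$-linear in $s$, so it depends only on the class of $s$ in $\Sk$. The blocks
$\alpha_s$ and $\delta_s$ reduce to multiplication by $s$ on $\bar N$ and
$\bar Q$.

\begin{lemma}\label{lem:graph}
The rule $s\cdot(u,q)=(su,\ \gamma_s(u)+sq)$ makes $\bar N\oplus\bar Q$ a
graded $\Sk$-module, which is an extension of $\bar N$ by $\bar Q$. If
$u\mapsto(u,\varphi(u))$ is a degree-preserving splitting of this extension,
then
\[
  \Gamma_{\varphi}=\{(u,\ \eps\varphi(\bar u))\mid u\in N\}
\]
is a homogeneous ideal of $R$ with $R=\Gamma_\varphi\oplus Q$ and
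$\Gamma_\varphi+\eps R=N+\eps R$.
\end{lemma}

\begin{proof}
We have $\gamma_1=0$, and the lower left block of a product of two
matrices~\eqref{eq:matrix} gives
\[
  \gamma_{st}(u)=\gamma_s(tu)+s\gamma_t(u).
\]
This is the associativity of the rule. For homogeneous $s$ the map $\gamma_s$
has degree $\deg s$, so the module is graded. A splitting satisfies
$\gamma_s(\bar u)+s\varphi(\bar u)=\varphi(s\bar u)$. Hence in $R$ we have
\[
  s\cdot\bigl(u,\ \eps\varphi(\bar u)\bigr)
  =\bigl(u',\ \eps(\gamma_s(\bar u)+s\varphi(\bar u))\bigr)
  =\bigl(u',\ \eps\varphi(s\bar u)\bigr),
\]
where $u'=\alpha_s(u)+\beta_s(\eps\varphi(\bar u))$ reduces to $s\bar u$. Thus
$\Gamma_\varphi$ is an ideal. The other claims hold for the graph of any
degree-preserving $B$-linear map $N\to\eps Q$.
\end{proof}

\subsection{The toric case}\label{ssec:toric}
Here the variables correspond to the rays of a smooth projective fan $\Sigma$,
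and the grading is by $\Pic(\Sigma)$. The ideal $\Irr$ has one generator for
each of the maximal cones $\sigma_1,\ldots,\sigma_v$: the product of the
variables whose rays are not in that cone.

Fix an ample class $\bd$. Its polytope
$\{w\in\mathbb{R}_{\geq0}^n\mid\deg w=\bd\}$ has integral vertices
$w_1,\ldots,w_v$, and the nonzero coordinates of $w_i$ are exactly those of the
rays not in $\sigma_i$ \cite[\S\S6.1--6.2]{CLS}. So the monomials $f_i=x^{w_i}$
have degree $\bd$, and each of the ideals $\Irr$ and $(f_1,\ldots,f_v)$
contains a power of the other. For projective space and $\bd=1$, the $f_i$ are
the variables.

\begin{lemma}\label{lem:ray}
In the toric case, consider the following condition on a graded $S_A$-module
$M$:
\begin{equation}\label{eq:ray}
  \text{for every degree $\ba$ we have $M_{\ba+m\bd}=0$ for all $m\gg0$.}
\end{equation}
It implies that $M$ is torsion. The converse holds if $A=\kappa$ and $M$ is
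finitely generated.
\end{lemma}

\begin{proof}
The first claim follows from $f_i^mM_{\ba}\subseteq M_{\ba+m\bd}$. For the
converse, choose $e\geq1$ with $f_i^eM=0$ for all $i$. A monomial of degree
$m\bd$, with $m\geq ve$, has exponent $\sum\lambda_iw_i$, where
$\lambda_i\geq0$ and $\sum\lambda_i=m$. Some $\lambda_i$ is at least $e$, so
the monomial is divisible by $f_i^e$ and kills $M$. Since $M$ is Noetherian,
the submodule generated by all $M_{\ba+j\bd}$, $j\geq0$, is generated by those
with $j\leq j_0$ for some $j_0$. For $m\geq j_0+ve$ we get
$M_{\ba+m\bd}=\sum_{j=0}^{j_0}S_{(m-j)\bd}\,M_{\ba+j\bd}=0$.
\end{proof}

\subsection{Saturation in families}
This subsection is needed only for Theorem~\ref{thm:open}. The grading and
$\Irr$ are arbitrary.

\begin{proposition}[{\cite[Theorem~2.3]{JM}}]\label{prop:openness}
The saturated ideals form an open subset $V$ of $\Hilb_J$. For every
$\kk$-algebra $A$, each $A$-point of $V$ is a saturated ideal of $S_A$.
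\end{proposition}

\begin{proof}
We work over an affine open subset $\Spec C$ of $\Hilb_J$, with universal
quotient $R$. Let $g_1,\ldots,g_r$ be homogeneous generators of $\Irr$ and let
$\mu\colon R\to R^{r}$ send $h$ to $(g_1h,\ldots,g_rh)$. The ideal given by
$C\to A$ is saturated exactly when $\mu\otimes_CA$ is injective. Now $\mu$ is a
direct sum of maps $\mu_{\ba}\colon R_{\ba}\to\bigoplus_iR_{\ba+\deg g_i}$ of
vector bundles, and $V$ is the locus where all of them are injective on fibres.
So $V$ is an intersection of open sets, hence stable under generization.

Let $\pp\in V$. The cokernel of $\mu\otimes_C C/\pp$ is a finitely generated
$S_{C/\pp}$-module, so by generic freeness \cite[Tag 051R]{Stacks} it becomes
free over $C/\pp$ after inverting one nonzero element. On the resulting
nonempty open subset of $\overline{\{\pp\}}$ every $\mu_{\ba}$ has constant
rank, so this subset lies in $V$.

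Let $Z$ be the closure of the complement of $V$. By the second paragraph, no
generic point of $Z$ lies in $V$. By the first, $Z\cap V=\emptyset$. Hence $V$
is open. Over $V$ each $\mu_{\ba}$ is locally split injective, so it stays
injective after any base change.
\end{proof}

\section{Main results}

In this section $K\subseteq J\subseteq\Sk$ are admissible ideals.

\subsection{Smoothness of the projection}
By \S\ref{ssec:conv}, smoothness of $\pr$ at $[K\subseteq J]$ amounts to the
following lifting problem. We are given a small extension $B\to A$ of
$\kk$-algebras with residue field $\kappa$, admissible ideals
$K_A\subseteq J_A\subseteq S_A$ lifting $K\subseteq J$, and an admissible lift
$K_B\subseteq S_B$ of $K_A$. We must find an admissible lift of $J_A$ that
contains $K_B$.

\begin{theorem}\label{thm:main}
If $\Ext^1_{\Sk}(J/K,\Sk/J)_{\bz}=0$, then $\pr$ is smooth at $[K\subseteq J]$.
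In the toric case, if moreover $K\subsetneq J\subseteq K^{\sat}$, then $K$ is
not saturable.
\end{theorem}

\begin{proof}
Put $R=S_B/K_B$. In each degree, $J_A/K_A$ is a direct summand of the finite
free $A$-module $R/\eps R$, because the quotient $S_A/J_A$ is free. Choose
bases of this summand and of a complement, and lift them to a basis of $R$.
This gives $R=N\oplus Q$ as in \S\ref{ssec:graphs}, with $N$ lifting $J_A/K_A$,
so that $\bar N=J/K$ and $\bar Q=\Sk/J$. By hypothesis, the extension in
Lemma~\ref{lem:graph} has a degree-preserving splitting $\varphi$. The preimage
of $\Gamma_\varphi$ in $S_B$ is a homogeneous ideal which contains $K_B$, lifts
$J_A$, and has quotient isomorphic to the free graded $B$-module $Q$. This
proves smoothness.

Now let $K\subsetneq J\subseteq K^{\sat}$ in the toric case. For any point
$[K'\subseteq J']$ of $\Hilb_{K\subseteq J}$, the module $J'/K'$ has the same
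Hilbert function as the nonzero torsion module $J/K$. By Lemma~\ref{lem:ray} it
is nonzero and torsion too, so $K'$ is not saturated. Thus the image of $\pr$
contains no saturated ideal. It contains a neighbourhood of $[K]$, since smooth
morphisms are open.
\end{proof}

\begin{theorem}[{\cite[Theorems 1.3 and 3.2]{JM}}]\label{thm:second}
The conclusions of Theorem~\ref{thm:main} also hold if, instead of the
vanishing of $\Ext^1$, we assume that $\Hilb_J$ is smooth over $\kk$ at $[J]$
and that the restriction
$\Hom_{\Sk}(J,\Sk/J)_{\bz}\to\Hom_{\Sk}(K,\Sk/J)_{\bz}$ is surjective.
\end{theorem}

\begin{proof}
By smoothness, $J_A$ lifts to an admissible ideal $N\subseteq S_B$. Choose a
graded $B$-linear complement $Q\simeq S_B/N$ and apply \S\ref{ssec:graphs} to
$R=S_B$. As $N$ is an ideal, all $\gamma_s$ vanish, so every
$\varphi\in\Hom_{\Sk}(J,\Sk/J)_{\bz}$ gives a splitting.

Since $K_A\subseteq J_A$, the $S_B$-linear map $K_B\to S_B/N$ lands in
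$\eps(S_B/N)\simeq\Sk/J$. Also $K_B/\mm K_B=K$, because $K_B$ is a direct
summand of the $B$-module $S_B$. So this map is $k\mapsto\eps\chi(\bar k)$ for
some $\chi\in\Hom_{\Sk}(K,\Sk/J)_{\bz}$. Choose $\varphi$ extending $\chi$.
Each $k\in K_B$ decomposes as $(u,\eps\chi(\bar k))$ with $\bar u=\bar k$, and
therefore lies in $\Gamma_\varphi$. By Lemma~\ref{lem:graph}, $\Gamma_\varphi$
is the required lift. Nonsaturability follows from smoothness as before.
\end{proof}

\subsection{The case of the saturation}
Following \cite{JM}, call a nonsaturated ideal $K$ \emph{entirely nonsaturable}
if the Hilbert function of the quotient by $(K')^{\sat}$ is the same for all
$[K']$ in a neighbourhood of $[K]$.

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{JM}}]\label{thm:open}
In the toric case, let $J=K^{\sat}$ satisfy the hypothesis of
Theorem~\ref{thm:main} or of Theorem~\ref{thm:second}. Then $\pr$ restricts to
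an open immersion on a neighbourhood of $[K\subseteq J]$. If $K\neq J$, then
$K$ is entirely nonsaturable.
\end{theorem}

\begin{proof}
Let $U$ be the locus where $\pr$ is smooth and the larger ideal is saturated.
It contains $[K\subseteq J]$ and is open by Proposition~\ref{prop:openness}.
Let $K'\subseteq J'$ be a point of $U$ with values in any $\kk$-algebra. Each
$(J'/K')_{\ba}$ is locally free of rank $\dim_\kappa(J/K)_{\ba}$, so $J'/K'$ is
torsion by Lemma~\ref{lem:ray}. By Proposition~\ref{prop:openness}, $J'$ is
saturated. Hence $J'=(K')^{\sat}$, and $\pr|_U$ is a monomorphism. A smooth
monomorphism is an open immersion \cite[Th\'eor\`eme~17.9.1]{EGA}. The equality
$J'=(K')^{\sat}$ also shows that $\pr(U)$ is the neighbourhood required in the
last claim.
\end{proof}

\section{Examples}

We return to the ideals~\eqref{eq:two}, over a field $\kk=\kappa$. In both
cases $J/K_i$ is generated by $x_1$, and $S/J=\kappa[x_0,y_0,y_1]/(y_0y_1)$.

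\begin{example}[{compare \cite[Example~3.5]{JM}}]
The annihilator of $J/K_2$ is $(x_0,y_0,y_1)$. In a graded extension of $J/K_2$
by $S/J$, lift $x_1$ to an element $z$ of degree $(1,0)$. Then
$x_0z=\lambda x_0^2$ for some $\lambda\in\kappa$, and after replacing $z$ by
$z-\lambda x_0$ we have $x_0z=0$. The elements $y_iz\in S/J$ are now killed by
the nonzerodivisor $x_0$, so they vanish. Thus every such extension splits, and
$K_2$ is entirely nonsaturable.
\end{example}

\begin{example}
Over $B=\kappa[\eps]/(\eps^2)$, the family converging to $K_1$ gives
\[
  R=S_B/(x_1^2-\eps x_0x_1,\ x_1y_0,\ x_1y_1-\eps x_0y_1,\ y_0y_1).
\]
Let $N$ be spanned by the monomials $x_0^ax_1$ and $Q$ by the monomials
$x_0^ay_i^b$. Then $\gamma_{y_0}(x_1)=0$ and $\gamma_{y_1}(x_1)=x_0y_1$. A
splitting would have $\varphi(x_1)=\lambda x_0$ with
$\gamma_{y_i}(x_1)+\lambda x_0y_i=0$ for $i=0,1$, which forces both $\lambda=0$
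and $\lambda=-1$. So the lower left block exhibits a nonzero class in
$\Ext^1_S(J/K_1,S/J)_{\bz}$, as Theorem~\ref{thm:main} predicts.
\end{example}

\end{document}
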